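\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Scal}{\mathrm{scal}}
\newcommand{\R}{\mathbb R}

\title{Positive isotropic curvature on manifolds with two-convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the classification of closed manifolds with positive isotropic curvature, completed in all dimensions by Brendle--Tsiamis \cite{BT}, to compact manifolds with two-convex boundary. Let $M$ be such a manifold, of dimension $n\ge4$, whose double contains no nontrivial incompressible space form. We show that $M$ is diffeomorphic to a connected sum of one-handlebodies, one for each boundary component, with quotients of $S^n$ and $S^{n-1}\times\R$. Conversely, every such connected sum carries a metric of this kind. The hypothesis on the double is automatic when $\pi_1(M)$ is torsion-free. In particular, a simply connected $M$ is diffeomorphic to $S^n$ with finitely many standard balls removed, in dimension four as well.
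\end{abstract}

\section{Introduction}\label{sec:intro}

A Riemannian manifold of dimension $n\ge4$ has \emph{positive isotropic curvature} (PIC) if
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0
\]
for all orthonormal four-frames. Its boundary is \emph{two-convex} if the sum of any two principal curvatures is nonnegative, with the sign convention that makes Euclidean balls convex. A \emph{one-handlebody} is a connected manifold, orientable or not, obtained from the disc $D^n$ by attaching finitely many one-handles. A \emph{nontrivial incompressible space form} in an $n$-manifold is an embedded copy of $S^{n-1}/\Gamma$, with $\Gamma\ne1$, whose fundamental group injects. We write $DM$ for the double of $M$.

The PIC condition goes back to Micallef--Moore \cite{MM}. Closed PIC manifolds without nontrivial incompressible space forms are classified by Ricci flow with surgery. This was done by Hamilton \cite{Ham} and Chen--Zhu \cite{CZ} for $n=4$, by Brendle \cite{Bre} for $n\ge12$, by Chen \cite{Chen} for $n\ge9$, by Cho \cite{Cho} for $n=8$, and by Brendle--Tsiamis \cite{BT} for every $n\ge5$. For the removal of the hypothesis on space forms see \cite{CTZ,Huang}, and for a different approach when $n=5,6$ see \cite{CW}.

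Two-convexity is the boundary condition that matches PIC. Fraser \cite{Fra} used free boundary minimal discs to show that a compact PIC manifold with strictly two-convex boundary has $\pi_i(M,\partial M)=0$ for $2\le i\le n/2$. Schlichting \cite{Sch} and Chow \cite{Chow} showed that the condition allows gluing and doubling; see also \cite{Fre}. Here we determine the diffeomorphism type of $M$ itself.

\begin{theorem}\label{thm:main1}
Let $M^n$, $n\ge4$, be a compact connected PIC manifold whose boundary is two-convex and has $k\ge1$ components. Suppose that $DM$ contains no nontrivial incompressible space form. Then
\begin{equation}\label{eq:form}
M\cong N\,\#\,H_1\,\#\cdots\#\,H_k,
\end{equation}
where the $H_i$ are one-handlebodies and $N$ is a connected sum of spherical space forms and $S^{n-1}$-bundles over $S^1$ with linear monodromy. All connected sums are taken in the interior. Conversely, every manifold of the form \eqref{eq:form} has a PIC metric with totally geodesic boundary.
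\end{theorem}

\begin{theorem}\label{thm:main2}
Let $M^n$, $n\ge4$, be compact and connected, with nonempty boundary and torsion-free fundamental group. Then $M$ has a PIC metric with two-convex boundary if and only if it is diffeomorphic to a connected sum of one-handlebodies and $S^{n-1}$-bundles over $S^1$ with linear monodromy.
\end{theorem}

\begin{corollary}\label{cor:ball}
A compact simply connected PIC manifold with $k\ge1$ boundary components, all two-convex, is diffeomorphic to $S^n$ with $k$ disjoint round open balls removed.
\end{corollary}

Thus a compact contractible four-manifold other than the standard ball has no such metric. Also, a compact domain in a simply connected PIC manifold is a standard ball as soon as its boundary is a two-convex $(n-1)$-sphere.

Two-convexity cannot be weakened to three-convexity. A thin tube $S^2\times D^{n-2}$ around a totally geodesic $S^2\subset S^n$ has three-convex boundary, but is not of the form \eqref{eq:form}.

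The closest earlier result is the classification by Carlotto--Li \cite{CL} of three-manifolds with positive scalar curvature and mean convex boundary. It has the same shape as \eqref{eq:form} and also starts by doubling. Domains with strictly two-convex boundary are known to be one-handlebodies when the ambient curvature satisfies $R_{1313}+R_{2323}\ge0$; see \cite{Sha,Wu,HS,BH}. That inequality does not follow from PIC, and its failure is what permits the summand $N$ and the case $k>1$. The idea of carrying a finite symmetry through Ricci flow with surgery is due, in dimension three, to Dinkelbach--Leeb \cite{DL}.

\paragraph{Outline of the proof.}
The diffeomorphism type of $DM$ does not determine that of $M$: Mazur's contractible four-manifold and $D^4$ both have double $S^4$. So the reflection of $DM$ has to be followed through the flow. There are three steps.
\begin{enumerate}
\item[(a)] In Hamilton's normal coordinates the reflection acts on each neck by an isometry of the cylinder. Hence the surgeries can be made symmetric (Theorem \ref{thm:sym}).
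\item[(b)] The discarded regions split symmetrically into tubes, caps and closed positively curved components. The half of each symmetric piece is a disc or a spherical shell (Theorem \ref{thm:step}).
\item[(c)] Undoing a surgery changes $M$ by an interior zero-surgery or by a one-handle. These operations commute, which gives \eqref{eq:form} (Lemma \ref{lem:normal}).
\end{enumerate}

\paragraph{Scope.}
We prove no new pinching estimate, and we keep the hypothesis on space forms that appears in \cite{Bre,Cho,BT}. The analysis of Ricci flow with surgery is imported, in the form stated in Theorem \ref{thm:surgery}. Our contribution is the passage from closed manifolds to manifolds with boundary.

Section \ref{sec:prelim} lists the imported results. Section \ref{sec:overview} states three intermediate theorems and deduces the main results from them. Sections \ref{sec:proof1}--\ref{sec:proof3} prove the three theorems.

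\section{Preliminaries}\label{sec:prelim}

\subsection{Doubling}

\begin{definition}
A \emph{symmetric manifold} is a closed Riemannian manifold $P$, possibly disconnected, with an isometric involution $\tau$ and a compact codimension-zero submanifold $M$ such that
\[
P=M\cup\tau(M),\qquad M\cap\tau(M)=\partial M=\operatorname{Fix}(\tau).
\]
We call $M$ the \emph{half} and $F=\partial M$ the \emph{mirror}.
\end{definition}

The mirror is totally geodesic. A connected subset of $P$ that misses $F$ lies in the interior of $M$ or of $\tau(M)$. In particular,
\begin{equation}\label{eq:meets}
\text{every nonempty connected $\tau$-invariant subset of $P$ meets $F$.}
\end{equation}

\begin{proposition}\label{prop:double}
If $M$ is a compact PIC manifold with two-convex boundary, then $DM$ has a smooth PIC metric which makes it a symmetric manifold with half $M$.
\end{proposition}

\begin{proof}
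Multiply the metric by $e^{2s\phi}$, where $\phi$ has positive outward normal derivative and $s>0$ is small. The metric stays PIC and the boundary becomes strictly two-convex. By \cite{Chow}, a compact PIC manifold with strictly two-convex boundary has a PIC metric with totally geodesic boundary. Its even extension to $DM$, in Fermi coordinates, is of class $C^2$. Approximate this extension in $C^2$ by a smooth metric, and average the approximation with its pullback under the reflection. Since PIC is open in $C^2$, the result is PIC.
\end{proof}

\subsection{Necks}

Let $\bar g$ be the product metric of scalar curvature one on $S^{n-1}\times\R$. A point $x$ is the \emph{centre of an $\varepsilon$-neck} if there is an embedding $\psi$ of $S^{n-1}\times[-\varepsilon^{-1},\varepsilon^{-1}]$, with $x\in\psi(S^{n-1}\times\{0\})$, such that
\[
\|\Scal(x)\,\psi^*g-\bar g\|_{C^{[1/\varepsilon]}}<\varepsilon .
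\]
This is an open condition on $x$.

\begin{proposition}[Hamilton {\cite[Section C2]{Ham}}]\label{prop:normal}
The following hold for sufficiently small $\varepsilon$.
\begin{enumerate}
\item Through the centre of an $\varepsilon$-neck passes a unique sphere of constant mean curvature close to a cross-section. We call it a \emph{leaf}. Two leaves coincide or are disjoint. Leaves depend continuously on the metric, and isometries map leaves to leaves.
\item A connected union of leaves which is not a closed $n$-manifold has \emph{normal coordinates} $(\omega,z)\in S^{n-1}\times I$, whose slices are the leaves. They are unique up to isometries of the cylinder.
\item At the centre of a $\delta$-neck, the normal coordinates themselves exhibit a $\delta'$-neck, where $\delta'\to0$ as $\delta\to0$.
\end{enumerate}
\end{proposition}

We fix such an $\varepsilon$ from now on.

\subsection{Ricci flow with surgery}

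Recall that \emph{strictly PIC$_2$} means positive complex sectional curvature. A closed connected manifold with this property has positive sectional curvature and is diffeomorphic to a spherical space form \cite{BS}.

\begin{theorem}[\cite{Ham,CZ,Bre,BT,BN}]\label{thm:surgery}
Let $(P^n,g)$, $n\ge4$, be a closed PIC manifold without nontrivial incompressible space forms. There is $r>0$ such that, for all small $\delta>0$, with $\rho=\delta r$ and a suitable $h\le\rho$, the following statements hold.
\begin{enumerate}
\item[(S1)] Run the Ricci flow, from the initial metric or from the result of the preceding surgery, to its first singular time $T$. The metric converges smoothly on the open set where the curvature stays bounded. The components of this set that contain a point with $\Scal\le\rho^{-2}$ have finitely many ends. Each end is a \emph{horn}: a union of leaves on which $\Scal>\rho^{-2}$ and along which $\Scal\to\infty$. Each horn contains a point with $\Scal=h^{-2}$ which is the centre of a $\delta$-neck in normal coordinates.
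\item[(S2)] Choose such a point in each horn, in any way, and cut along its leaf. Let $K$ be the compact domain that remains of these components. Attach a standard cap to each boundary leaf of $K$ and discard the rest of the manifold. The new metric near a cap is determined by the old metric, the normal coordinates and $O(n)$-invariant data. For $t<T$ close to $T$ we have $\Scal\ge\frac12\rho^{-2}$ on the discarded set. The procedure can be repeated, and the manifold is empty after finitely many steps.
\item[(S3)] Let $\delta_j\to0$. For each $j$ take any flow produced in this way with parameter $\delta_j$, and a point $(x_j,t_j)$ with $\Scal\ge\frac12\rho_j^{-2}$. Rescale the time slices by $\Scal(x_j,t_j)$ and base them at $x_j$. A subsequence converges smoothly to one of the following:
\begin{enumerate}
\item[(i)] a closed strictly PIC$_2$ manifold;
\item[(ii)] the round cylinder $S^{n-1}\times\R$;
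\item[(iii)] a complete $O(n)$-invariant metric on $\R^n$ in which every point far from the origin is the centre of an $\varepsilon/2$-neck.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=4$ the construction is that of \cite{CZ}. For $n\ge5$ it is that of \cite{Bre}, with the pinching cones of \cite{BT}. Two features of our statement are taken from the proofs given there.

First, the a priori estimates are proved for every flow with surgery that has the given parameters. Hence the necks in (S2) may be chosen freely. We take $h$ small enough that Proposition \ref{prop:normal}(3) gives the accuracy required in (S1).

Second, (S3) is the blow-up argument by which canonical neighborhoods are obtained. Its limit is a time slice of an ancient $\kappa$-solution or of the standard solution. Compact $\kappa$-solutions give (i). By \cite{BN}, a noncompact one is the Bryant soliton, the cylinder or a quotient of the cylinder, and the hypothesis on space forms excludes the quotients. The Bryant soliton and the standard solution give (iii).
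\end{remark}

\subsection{Standard manifolds}

A \emph{zero-surgery} removes two open balls from the interior of a manifold and inserts $S^{n-1}\times[0,1]$. A \emph{twisted sphere} is a union of two $n$-discs along their boundaries.

\begin{definition}
An \emph{elementary piece} is a disc $D^n$, a twisted sphere or a spherical space form. A compact manifold is \emph{standard} if it is obtained from a finite disjoint union of elementary pieces by finitely many zero-surgeries and attachments of one-handles to the boundary.
\end{definition}

\begin{lemma}\label{lem:normal}
A connected standard manifold with $k\ge1$ boundary components is of the form \eqref{eq:form}.
\end{lemma}

\begin{proof}
The balls used in the zero-surgeries can be isotoped off all one-handles and all earlier surgery tubes. Zero-surgeries do not change the boundary. So we may attach all the one-handles first. This turns the discs into one-handlebodies. There are exactly $k$ of them, since a one-handlebody of dimension $n\ge3$ has connected boundary.

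A zero-surgery between two components forms their connected sum. A zero-surgery within one component forms its connected sum with an $S^{n-1}$-bundle over $S^1$ with linear monodromy. This gives \eqref{eq:form} up to twisted sphere summands.

Let $\Sigma$ be a twisted sphere and $X$ a connected manifold with nonempty boundary. Then $X\#\Sigma$ is the boundary connected sum of $X$ with $D^n\#\Sigma$. The latter is $\Sigma$ minus an open disc, and so is a disc. Hence $X\#\Sigma\cong X$, and the twisted spheres can be omitted.
\end{proof}

\section{Overview of the proof}\label{sec:overview}

In the next two theorems, $(P,g,\tau)$ is a symmetric PIC manifold without nontrivial incompressible space forms.

\begin{theorem}\label{thm:sym}
The choices in (S2) can be made so that every time slice of the flow with surgery is a symmetric manifold and every domain $K$ is $\tau$-invariant.
\end{theorem}

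The proof is in Section \ref{sec:proof1}.

\begin{theorem}\label{thm:step}
Let $\delta$ be sufficiently small, and consider one surgery of a flow as in Theorem \ref{thm:sym}. Let $M^-$ and $M^+$ be the halves before and after it. Then $M^-$ is obtained by zero-surgeries and one-handle attachments from the disjoint union of $M^+$ with finitely many elementary pieces.
\end{theorem}

The proof is in Section \ref{sec:proof2}.

\begin{theorem}\label{thm:exist}
Every manifold of the form \eqref{eq:form} has a PIC metric with totally geodesic boundary.
\end{theorem}

The proof is in Section \ref{sec:proof3}.

\paragraph{Derivation of Theorem \ref{thm:main1}.}
Give $DM$ the metric of Proposition \ref{prop:double} and run the flow of Theorem \ref{thm:sym} with small $\delta$. The half does not change between surgeries, and it is empty after the last one. By Theorem \ref{thm:step}, $M^-$ is standard whenever $M^+$ is. Backward induction shows that $M$ is standard, and Lemma \ref{lem:normal} gives \eqref{eq:form}. The converse is Theorem \ref{thm:exist}.

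\paragraph{Derivation of Theorem \ref{thm:main2} and Corollary \ref{cor:ball}.}
For each boundary component $F_i$, the maps from $\pi_1(F_i)$ to the fundamental groups of the two copies of $M$ have the same kernel. By van Kampen's theorem, $\pi_1(DM)$ is therefore the fundamental group of a graph of groups. The two vertex groups are copies of $\pi_1(M)$, and the edge groups are the images of the $\pi_1(F_i)$.

A finite subgroup of such a group fixes a vertex of the Bass--Serre tree, so it is conjugate into a vertex group. If $\pi_1(M)$ is torsion-free, then so is $\pi_1(DM)$, and $DM$ has no nontrivial incompressible space form. Hence Theorem \ref{thm:main1} applies.

The group $\pi_1(M)$ is the free product of the fundamental groups of the summands in \eqref{eq:form}. So every spherical space form among them is $S^n$, which proves Theorem \ref{thm:main2}. If $M$ is simply connected, then moreover $N=S^n$ and each $H_i=D^n$. This proves the corollary.

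\section{Proof of Theorem \ref{thm:sym}}\label{sec:proof1}

We write $S^{n-1}_+$ for a closed hemisphere.

\begin{lemma}\label{lem:neck}
Let $Z\cong S^{n-1}\times I$ be a $\tau$-invariant connected union of leaves in a symmetric manifold. In normal coordinates, one of the following holds.
\begin{enumerate}
\item $\tau(\omega,z)=(A\omega,z)$, where $A$ is the reflection in a hyperplane, and $Z\cap M=S^{n-1}_+\times I$.
\item $\tau(\omega,z)=(\omega,2c-z)$ for some $c\in I$, and $Z\cap M$ is one side of the leaf $\{z=c\}$.
\end{enumerate}
A leaf $L\not\subset F$ either lies in the interior of one half, or is invariant and meets $M$ in a hemisphere.
\end{lemma}

\begin{proof}
The map $\tau$ carries normal coordinates to normal coordinates. By their uniqueness it has the form $(\omega,z)\mapsto(A\omega,\pm z+a)$ with $A\in O(n)$. By \eqref{eq:meets} it has a fixed point, and near a fixed point its fixed set is a hypersurface.

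If the sign is $+$, then $a=0$ and $A$ fixes a hyperplane. If the sign is $-$, the fixed set lies in a single slice, so $A$ is the identity. In both cases the fixed set separates $Z$ into two parts which $\tau$ exchanges. One of them lies in $M$.

If a leaf $L$ meets $F$, then $L$ and $\tau(L)$ intersect, so they coincide. The last assertion follows by applying the first to an invariant neighborhood of $L$.
\end{proof}

By uniqueness of the Ricci flow on closed manifolds, $\tau$ remains an isometry up to each singular time $T$. It therefore preserves the set where the curvature stays bounded and the limit metric there. It also preserves the union of the components containing a point with $\Scal\le\rho^{-2}$, and it permutes the ends of that union.

Suppose that $\tau$ exchanges two ends. Choose a point as in (S1) in one of the two horns, and its image in the other. Use normal coordinates that correspond under $\tau$. The two surgeries are then mirror images of each other.

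Suppose that $\tau$ preserves an end. It then preserves the maximal connected union of leaves containing the horn. The proof of Lemma \ref{lem:neck} applies to the limit metric on this set. Case (2) would exchange its two ends, so case (1) holds. Hence every leaf of the horn is invariant, and we cut along any leaf allowed by (S1).

In normal coordinates $\tau$ acts by the reflection $A\in O(n)$. Extend it over the standard cap by the linear action of $A$. The new metric is determined by the old metric, the coordinates and $O(n)$-invariant data, so the extension is an isometry. The new half is obtained by attaching a half-ball along the hemisphere in which the leaf meets $M$.

In both cases $K$ is invariant and the manifold after surgery is symmetric. Induction over the surgeries proves Theorem \ref{thm:sym}.

\section{Proof of Theorem \ref{thm:step}}\label{sec:proof2}

\subsection{Symmetric caps}

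Fix a time slice of a flow as in Theorem \ref{thm:sym}. Call a point $x$ \emph{exceptional} if
\begin{itemize}
\item $\Scal(x)\ge\frac12\rho^{-2}$;
\item $x$ is not the centre of an $\varepsilon$-neck; and
\item the component of $x$ is not strictly PIC$_2$.
\end{itemize}
The exceptional points form a compact $\tau$-invariant set. Along a sequence of exceptional points with $\delta_j\to0$, the limit in (S3) is of type (iii). Indeed, a limit of type (i) or (ii) would violate one of the last two conditions for large $j$.

In a model of type (iii), the origin $o$ is a pole and the large distance spheres about $o$ are leaves. An isometry maps leaves to leaves and preserves enclosed volume. It therefore preserves each sufficiently large distance sphere, and hence
\begin{equation}\label{eq:tip}
\text{every isometry of a model of type (iii) fixes $o$.}
\end{equation}

\begin{lemma}\label{lem:cap}
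There is $D\ge1$ such that, for all small $\delta$, every exceptional point $x$ lies in the interior of a compact domain $C$ with the following properties.
\begin{enumerate}
\item $C$ is diffeomorphic to $D^n$, and $\partial C$ is a leaf.
\item $\operatorname{diam}C\le D\,\Scal(x)^{-1/2}$, and $D^{-1}\le\Scal/\Scal(x)\le D$ on $C$.
\item Either $\tau(C)\cap C=\emptyset$, or $\tau(C)=C$ and $(C,\tau)$ is equivariantly diffeomorphic to a Euclidean ball with the reflection in a hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise there are $D_j\to\infty$, $\delta_j\to0$ and exceptional points $x_j$ for which no domain works with constant $D_j$. Rescale so that $\Scal(x_j)=1$, and pass to a limit of type (iii) with base point $x_\infty$. Choose points $o_j$ converging to its origin $o$. After passing to a subsequence, either $d(o_j,\tau o_j)\to\infty$ or these distances are bounded. The first case includes points lying in different components.

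In the bounded case, a subsequence of the involutions converges to an isometry of the limit. By \eqref{eq:tip}, $d(o_j,\tau o_j)\to0$. The injectivity radius at $o_j$ is bounded below, so the shortest segment from $o_j$ to $\tau o_j$ is unique, and its midpoint is fixed by $\tau$. Replacing $o_j$ by this midpoint, we may assume that $\tau o_j=o_j$.

Choose $s>d(o,x_\infty)$ so large that all points near $\partial B(o,s)$ are centres of $\varepsilon/2$-necks. For large $j$, the exponential map at $o_j$ is a diffeomorphism on the ball of radius $s+1$. By Proposition \ref{prop:normal}(1) there are leaves $L_j$ converging smoothly to $\partial B(o,s)$. In exponential coordinates at $o_j$, the leaf $L_j$ is a radial graph. Let $C_j$ be the star-shaped domain that it bounds. Then $x_j\in\operatorname{int}C_j$, and (1) and (2) hold with a constant independent of $j$.

If $d(o_j,\tau o_j)\to\infty$, then $\tau(C_j)\cap C_j=\emptyset$ for large $j$.

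If $\tau o_j=o_j$, then $\tau$ is linear in exponential coordinates. It is a reflection because $F$ is a hypersurface. The leaf $\tau(L_j)$ is another radial graph. If it differed from $L_j$, the two would be disjoint, and one of $C_j$ and $\tau(C_j)$ would properly contain the other. This is impossible because they have the same volume. So $L_j$ is invariant, and radial rescaling gives the diffeomorphism in (3).

Thus $C_j$ has all the required properties for large $j$, a contradiction.
\end{proof}

We call the domains of Lemma \ref{lem:cap} \emph{caps}. The image of a cap under $\tau$ is a cap.

\begin{lemma}\label{lem:nested}
For small $\delta$, any two caps are nested or disjoint. Moreover, no cap contains the centre of a $2\delta$-neck.
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be intersecting caps, with $C$ associated with the exceptional point $x$. Their boundaries are leaves, so they are equal or disjoint. Since the caps and their boundaries are connected, either one cap contains the other or $C\cup C'$ is a closed component.

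In the latter case, Lemma \ref{lem:cap}(2) bounds the diameter of that component by $C(D)\Scal(x)^{-1/2}$. If this happened along a sequence $\delta_j\to0$, the limit in (S3) would be compact. But the limit is of type (iii). This proves the first assertion.

Suppose that $C$ contains the centre $y$ of a $2\delta$-neck. By Lemma \ref{lem:cap}(2), we have $d(x,y)\le C(D)\Scal(y)^{-1/2}$. For small $\delta$, every point within this distance of $y$ is the centre of an $\varepsilon$-neck. This contradicts the choice of $x$.
\end{proof}

\subsection{Decomposition before surgery}

Fix $\delta$ so that both lemmas hold, and let $T$ be a singular time. We work with $g(t)$ for $t<T$ close to $T$, on the symmetric manifold $P^-$ with half $M^-$.

Each boundary leaf of $K$ is a smooth limit of leaves of $g(t)$. Replace it by such a leaf through a $2\delta$-neck centre, choosing mirror images for exchanged horns. For an invariant horn, $\tau$ preserves the direction of the neck, so the new leaf is invariant by Lemma \ref{lem:neck}. The new leaves are small normal graphs over the old ones. The change in $K$ is therefore an equivariant isotopy, and we keep the name $K$.

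Let $Z$ be the closure of $P^-\setminus K$. By (S2), for $t$ close enough to $T$, we have $\Scal\ge\frac12\rho^{-2}$ on $Z$. By Lemma \ref{lem:nested}, a cap associated with an exceptional point of $Z$ does not meet $\partial Z$, so it lies in $\operatorname{int}Z$.

Cover the exceptional points of $Z$ by the interiors of finitely many caps. Add their images under $\tau$ and keep only the maximal members. By Lemma \ref{lem:nested}, this gives a $\tau$-invariant family of disjoint caps.

Remove from $Z$ the interiors of these caps and the closed strictly PIC$_2$ components. Every remaining point is the centre of an $\varepsilon$-neck, and the remaining set is bounded by leaves. So each of its components is a union of leaves. By Proposition \ref{prop:normal}(2), each is a tube $S^{n-1}\times[a,b]$ or a closed manifold. In each closed component of this kind choose two leaves not contained in $F$, and add their images under $\tau$.

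Let $\mathcal L$ consist of these additional leaves, the boundary leaves of $K$, and the boundaries of the caps. It is a finite $\tau$-invariant family of disjoint leaves. None of them is contained in $F$. For $\partial K$ this was seen in Section \ref{sec:proof1}, and for the caps it follows from Lemma \ref{lem:cap}(3).

Cutting $P^-$ along $\mathcal L$ produces the components of $K$ together with three kinds of pieces: caps, tubes, and closed strictly PIC$_2$ manifolds.

\subsection{The halves of the pieces}

By Lemma \ref{lem:neck}, each leaf of $\mathcal L$ that meets $M^-$ does so in an interior sphere or in a properly embedded $(n-1)$-disc. Cut $M^-$ along all these spheres and discs. Fill each new spherical boundary component with a ball, using the same normal coordinates on both sides of a leaf. Round the corners created by the discs. Call the result $\widehat M$.

By construction, $M^-$ is recovered from $\widehat M$ by one zero-surgery for each sphere and one one-handle for each disc. It remains to identify the components of $\widehat M$.

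The part coming from $K$ is diffeomorphic to $M^+$. Indeed, a surgery along an interior sphere attaches a ball. A surgery along an invariant leaf attaches a half-ball along a disc, which has the same effect on the diffeomorphism type as rounding the corner.

Now let $X$ be one of the other pieces. If its interior misses $F$, it lies in one half. When that half is $M^-$, the piece contributes a twisted sphere if it is a cap, a sphere if it is a tube, and a spherical space form if it is closed.

If the interior of $X$ meets $F$, then $X$ is invariant. There are four cases.
\begin{enumerate}
\item \emph{$X$ is a cap.} By Lemma \ref{lem:cap}(3), $X\cap M^-$ is a half-ball. After rounding it is $D^n$.
\item \emph{$X$ is a tube as in Lemma \ref{lem:neck}(1).} Then $X\cap M^-=S^{n-1}_+\times[a,b]$. After rounding it is $D^n$.
\item \emph{$X$ is a tube as in Lemma \ref{lem:neck}(2).} Then $X\cap M^-$ is a shell with one boundary sphere in $F$ and the other in $\mathcal L$. Filling the second sphere gives $D^n$.
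\item \emph{$X$ is closed and strictly PIC$_2$.} Then $X\cap M^-$ is compact and connected, has positive sectional curvature, and has nonempty totally geodesic boundary. By the soul construction \cite{CG}, it is diffeomorphic to $D^n$. Explicitly, the distance to the boundary is concave with a unique maximum point, and it has no other interior critical point.
\end{enumerate}

Thus $\widehat M$ is the disjoint union of $M^+$ and finitely many elementary pieces. This proves Theorem \ref{thm:step}.

\section{Proof of Theorem \ref{thm:exist}}\label{sec:proof3}

The round hemisphere is PIC and has totally geodesic boundary. The same holds for the quotient of $S^{n-1}_+\times\R$ by $(\omega,z)\mapsto(B\omega,z+1)$, where $B\in O(n)$ preserves $S^{n-1}_+$. These quotients realize both $D^{n-1}$-bundles over $S^1$. Every one-handlebody is a boundary connected sum of a disc and such bundles.

Micallef--Wang \cite{MW} proved that a connected sum of PIC manifolds is PIC. Their metric differs from the given ones only in small balls about the chosen points, and it is constructed there in geodesic polar coordinates. The construction therefore commutes with isometries fixing those points.

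Apply it to the doubles of two PIC manifolds with totally geodesic boundary, at points of the mirrors, and match the two reflections. The result is a symmetric PIC manifold whose half is the boundary connected sum. Hence every one-handlebody has a PIC metric with totally geodesic boundary.

Spherical space forms and the quotients of $S^{n-1}\times\R$ occurring in $N$ are PIC. Applying \cite{MW} again, now at interior points, gives a PIC metric on \eqref{eq:form} without changing the metric near the boundary. This proves Theorem \ref{thm:exist}.

\begin{thebibliography}{99}
\bibitem{Bre} S. Brendle, \emph{Ricci flow with surgery on manifolds with positive isotropic curvature}, Ann. of Math. 190 (2019).
\bibitem{BH} S. Brendle and G. Huisken, \emph{A fully nonlinear flow for two-convex hypersurfaces in Riemannian manifolds}, Invent. Math. 210 (2017).
\bibitem{BN} S. Brendle and K. Naff, \emph{Rotational symmetry of ancient solutions to the Ricci flow in higher dimensions}, Geom. Topol. 27 (2023).
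\bibitem{BS} S. Brendle and R. Schoen, \emph{Manifolds with $1/4$-pinched curvature are space forms}, J. Amer. Math. Soc. 22 (2009).
\bibitem{BT} S. Brendle and R. Tsiamis, \emph{Ricci flow on manifolds with positive isotropic curvature in all dimensions}, arXiv:2610.02325.
\bibitem{CL} A. Carlotto and C. Li, \emph{Constrained deformations of positive scalar curvature metrics}, J. Differential Geom. 126 (2024).
\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. 96 (1972).
\bibitem{CTZ} B.-L. Chen, S.-H. Tang and X.-P. Zhu, \emph{Complete classification of compact four-manifolds with positive isotropic curvature}, J. Differential Geom. 91 (2012).
\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Ricci flow with surgery on four-manifolds with positive isotropic curvature}, J. Differential Geom. 74 (2006).
\bibitem{Chen} Z. Chen, \emph{Manifolds with positive isotropic curvature of dimension at least nine}, arXiv:2410.21078.
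\bibitem{Cho} J. H. Cho, \emph{Pinching cones for positive isotropic curvature in dimensions seven and eight}, arXiv:2608.26598.
\bibitem{Chow} T.-K. A. Chow, \emph{Positivity of curvature on manifolds with boundary}, Int. Math. Res. Not. (2022).
\bibitem{CW} T.-K. A. Chow and Y. Wang, \emph{Minimal two-spheres and manifolds with positive isotropic curvature}, arXiv:2609.06910.
\bibitem{DL} J. Dinkelbach and B. Leeb, \emph{Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds}, Geom. Topol. 13 (2009).
\bibitem{Fra} A. Fraser, \emph{Minimal disks and two-convex hypersurfaces}, Amer. J. Math. 124 (2002).
\bibitem{Fre} H. Frerichs, \emph{Boundary flexibility for curvature conditions}, arXiv:2609.14581.
\bibitem{Ham} R. Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997).
\bibitem{Huang} H. Huang, \emph{Classification of compact manifolds with positive isotropic curvature}, arXiv:2305.18154.
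\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. 175 (2009).
\bibitem{MM} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. 127 (1988).
\bibitem{MW} M. Micallef and M. Wang, \emph{Metrics with nonnegative isotropic curvature}, Duke Math. J. 72 (1993).
\bibitem{Sch} A. Schlichting, \emph{Gluing Riemannian manifolds with curvature operators at least $\kappa$}, arXiv:1210.2957.
\bibitem{Sha} J.-P. Sha, \emph{$p$-convex Riemannian manifolds}, Invent. Math. 83 (1986).
\bibitem{Wu} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. 36 (1987).
\end{thebibliography}

\end{document}
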